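\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.9cm]{geometry}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\CC{\mathbb{C}}
\newcommand\Diff{\mathcal{D}}
\newcommand\Stab{\mathcal{S}}
\newcommand\Orb{\mathcal{O}}
\newcommand\FF{\mathcal{F}}
\newcommand\PP{\mathcal{P}}
\newcommand\id{\mathrm{id}}
\newcommand\GL{\mathrm{GL}}
\newcommand\SO{\mathrm{SO}}
\newcommand\Morse{\mathrm{Morse}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Map}{Map}
\newcommand\wrm[1]{\wr_{\Z_{#1}}}

\title[Fundamental groups of orbits]{An elementary computation of the fundamental groups of orbits of smooth functions on surfaces}
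\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a map $f$ from a compact connected orientable surface, other than the sphere and the torus, to the line or the circle. Assume that $f$ is Morse or, more generally, that its singularities are homogeneous polynomials without multiple factors. S.~Maksymenko proved that the fundamental groups of the orbits of such maps under the diffeomorphism group are exactly the groups built from the trivial one by direct products and by wreath products with $\Z$ over finite cyclic groups.

We give a short proof of this theorem. It uses neither the Nash--Moser theorem nor the theory of smooth shifts along flows, and it quotes only classical results.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, $M$ is a compact connected oriented smooth surface other than $S^2$ and $T^2$, and $P$ stands for $\R$ or $S^1=\R/\Z$. The diffeomorphism group $\Diff(M)$ acts on $C^\infty(M,P)$ by composition, and a map $f$ has the \emph{stabilizer} and the \emph{orbit}
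\[
\Stab(f)=\{h\in\Diff(M)\mid f\circ h=f\},\qquad \Orb(f)=\{f\circ h\mid h\in\Diff(M)\}.
\]
All these spaces carry the $C^\infty$ topology, and $\pi_1\Orb(f)$ is based at $f$. We write $\Diff(M,\partial M)$ for the group of orientation preserving diffeomorphisms that fix $\partial M$ pointwise.

The homotopy types of stabilizers and orbits were studied by Maksymenko \cite{M06,M08,M10,M12} and Kudryavtseva \cite{Ku}. The groups $\pi_1\Orb(f)$ were determined in \cite{M14}; see also the fuller account \cite{M20} and the survey \cite{M21}. Our aim is a short proof of that result, Theorem~\ref{th:main} below, which depends on none of these papers.

\subsection{Preliminaries}
The class $\FF(M,P)$ consists of the smooth maps $f:M\to P$ with the following two properties.
\begin{itemize}
\item[(B)] On $\partial M$ the map $f$ is locally constant and has no critical points.
\item[(L)] At every critical point $z$, the germ of $f$ is smoothly equivalent to a homogeneous polynomial $f_z:\R^2\to\R$ without multiple factors.
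\end{itemize}
It contains the class $\Morse(M,P)$ of Morse maps satisfying (B).

No change of coordinate in $P$ is needed in (L). Such a change multiplies $f_z$ by a non-vanishing function $a$, and $a(x)f_z(x)=\pm f_z(|a(x)|^{1/n}x)$, where $n=\deg f_z\geq2$. So we fix charts centred at the critical points in which $f=f(z)+f_z$.

Besides textbook material (elementary Morse theory, the Hopf trace formula and the Nullstellensatz) we use only the following classical facts. A circle in $\Int M$ is \emph{essential} if it bounds no disk.

\begin{theorem}\label{th:known}
{\rm 1)} The path components of $\Diff(M,\partial M)$ are contractible. The group $\pi_0\Diff(M,\partial M)$ is trivial for the disk. For the cylinder it is infinite cyclic and generated by a Dehn twist.

{\rm 2)} Two disjoint isotopic essential circles bound a cylinder, and no oriented essential circle is isotopic to its reverse. Dehn twists along $p$ disjoint, pairwise non-isotopic essential circles generate a subgroup $\Z^p$ of $\pi_0\Diff(M,\partial M)$.

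{\rm 3)} Every orbit of an algebraic representation of a real algebraic group is an embedded submanifold, and the other orbits in its closure have smaller dimension.
\end{theorem}

For 1) see \cite{Sm,EE,ES,Gr}, and for 2) see \cite{Ep} and \cite[Propositions~3.1 and~3.8]{PR}. Statement 3) holds because an orbit $O$ is semialgebraic, so that $\dim(\overline O\setminus O)<\dim O$ \cite[\S2.8]{BCR}.

\subsection{Wreath products $A\wrm{m}\Z$}
For a group $A$ and $m\geq1$, let $A\wrm{m}\Z$ be the semidirect product $A^m\rtimes\Z$ in which $1\in\Z$ shifts the coordinates cyclically. Thus $A\wrm{1}\Z=A\times\Z$ and $\{1\}\wrm{m}\Z=\Z$.

\begin{definition}[\cite{M14}]
$\PP$ is the smallest class of groups, taken up to isomorphism, that contains $\{1\}$ and is closed under the operations $(A,B)\mapsto A\times B$ and $A\mapsto A\wrm{m}\Z$, $m\geq1$.
\end{definition}

\begin{theorem}[Maksymenko \cite{M14}]\label{th:main}
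For every compact connected orientable surface $M\neq S^2,T^2$,
\[
\PP=\{\pi_1\Orb(f)\mid f\in\Morse(M,P)\}=\{\pi_1\Orb(f)\mid f\in\FF(M,P)\}.
\]
\end{theorem}

The proof is completed in \S\ref{s:proof}.

\begin{remark}
The proofs in \cite{M14,M20} rest on three earlier bodies of work, and we dispense with all three.
\begin{itemize}
\item The first represents $f$-preserving diffeomorphisms as smooth shifts along a flow, which requires a fine analysis at the critical points \cite{M03,M06,M08,M09}. Instead we rescale at a critical point (Lemma~\ref{lm:linear}) and compute one winding number (Lemma~\ref{lm:cut}).
\item The second is the fibration theorem for the orbit map, derived from an implicit function theorem of Nash--Moser type \cite{Se,M06,M12}. Instead we integrate one vector field (Lemma~\ref{lm:section}).
\item The third is the deformation theory of incompressible subsurfaces \cite{M10}. Given Lemma~\ref{lm:cut}, a trace computation and Theorem~\ref{th:known}(2) suffice (Lemma~\ref{lm:negative}).
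\end{itemize}
\end{remark}

\begin{remark}
Several ideas are borrowed. The induction in \S\ref{s:disk}, with the homomorphism $\eta$ and the count of invariant cells on a sphere, comes from \cite{M14}, and so does the inductive scheme for realizing groups. The use of pieces of negative Euler characteristic and of their cellular automorphisms comes from \cite{M10}, which builds on \cite{JS}. The cut-off in Lemma~\ref{lm:band} appears in \cite{M06,M12}, and the groups $L_z$ in \cite{M03,M09}. The homotopy $h(tx)/t$ is classical; Khokhliuk and Maksymenko \cite{KM} applied it to diffeomorphisms preserving definite homogeneous functions. Lemma~\ref{lm:section} is proved by the homotopy method of Moser and Mather \cite{Mo,Ma}; for Morse functions see also \cite{LB}.
\end{remark}

\section{Critical level sets}\label{s:levels}
Fix $f\in\FF(M,P)$. From now on ``$f$-preserving'' means preserving both $f$ and the orientation, and an \emph{$f$-isotopy} is a path of such diffeomorphisms.

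A \emph{leaf} is a connected component of a level set of $f$. A leaf that contains a critical point is called \emph{critical}. It is either a local extreme or a finite graph whose vertices are critical points; in the latter case we call it a \emph{saddle leaf}. Its edges are open arcs. We orient them so that $f$ increases to their left, and $f$-preserving diffeomorphisms respect these orientations.

Removing all critical leaves from $\Int M$ leaves finitely many components, called \emph{bands}. Since $M\ne T^2$, a band has coordinates $(s,u)\in S^1\times(a,b)$, with $(a,b)$ bounded and $du=df$. We choose them so that they extend to any adjacent circle of $\partial M$. A \emph{region} is a component of $\Int M\setminus R$, where $R$ is a possibly empty union of saddle leaves. Every end of a region is an end of a band.

\begin{definition}
For an open set $U\subset\Int M$, let $\Map(U)$ be the group of compactly supported orientation preserving diffeomorphisms of $U$ modulo compactly supported isotopies. Define $\Gamma(U)$ in the same way with $f$-preserving diffeomorphisms and $f$-isotopies, and put
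\[
G(U)=\ker\bigl(\Gamma(U)\to\Map(U)\bigr).
\]
\end{definition}

If $U$ is the interior of a compact surface $X$, then $\Map(U)=\pi_0\Diff(X,\partial X)$. We denote a diffeomorphism and its class by the same letter. In \S\ref{s:orbit} we show that $\pi_1\Orb(f)\cong G(\Int M)$.

An $f$-preserving diffeomorphism of a band changes $u$ by a constant, which is zero because $(a,b)$ is bounded. So these diffeomorphisms are exactly the maps
\begin{equation}\label{eq:band}
h(s,u)=(s+\alpha(s,u),\,u),\qquad \partial\alpha/\partial s>-1,
\end{equation}
where the smooth real function $\alpha$ is unique up to adding an integer. The inequality survives convex combinations and multiplication of $\alpha$ by a function $\beta(u)$ with values in $[0,1]$.

\begin{lemma}\label{lm:band}
{\rm 1)} For a band $Q$, the group $\Gamma(Q)$ is infinite cyclic and generated by a Dehn twist, and $G(Q)=\{1\}$.

{\rm 2)} An $f$-preserving diffeomorphism of a region $U$ that preserves each end of $U$ is $f$-isotopic to a compactly supported one.

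{\rm 3)} Let $h_t$ be any $f$-isotopy of a region $U$ from $\id$ to a compactly supported $h$. Suppose that arbitrarily near each end of $U$ there is a point $x$ whose loop $t\mapsto h_t(x)$ is contractible in its leaf. Then $h=1$ in $\Gamma(U)$.
\end{lemma}
\begin{proof}
1) For compactly supported $h$, normalize $\alpha$ to vanish near one end. Near the other end it is an integer, which counts the Dehn twists in $h$. By convexity this integer determines the class of $h$.

2) At each end use the functions $(1-t+t\beta(u))\alpha$, where $\beta=0$ near the end and $\beta=1$ outside a collar of it.

3) At each end describe $h_t$ by functions $\alpha_t$ continuous in $t$, with $\alpha_0=0$. On a collar of the end, $\alpha_1$ is an integer. It equals the degree of the loops $h_t(x)$, so it is zero. Replace $\alpha_t$ by $\beta(u)\alpha_t$, where $\beta=0$ near the end and $\beta=1$ outside this collar. The new isotopy is compactly supported and still joins $\id$ to $h$.
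\end{proof}

For a critical point $z$ let $L_z\subset\GL^+(2,\R)$ be the stabilizer of $f_z$. After a linear change of coordinates, $L_z$ is
\begin{itemize}
\item $\SO(2)$, if $z$ is a non-degenerate extreme;
\item $\{\operatorname{diag}(a,1/a)\mid a\neq0\}$, if $z$ is a non-degenerate saddle and $f_z=x_1x_2$;
\item a finite subgroup of $\SO(2)$, if $n=\deg f_z\geq3$.
\end{itemize}
Indeed, in the last case $L_z$ permutes the $n$ complex lines on which $f_z$ vanishes, and an element preserving each of them is a scalar, hence $\pm I$. The list shows that an element of $L_z$ preserving one ray of $\{f_z=0\}$ lies in the identity component $L_z^0$, and so preserves all such rays.

\begin{lemma}\label{lm:linear}
Let an $f$-preserving diffeomorphism $h$ fix a critical point $z$. Then $Dh(z)\in L_z$. If $Dh(z)\in L_z^0$, then $h$ can be made the identity near $z$ by an $f$-isotopy supported in a given neighbourhood of $z$.
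\end{lemma}
\begin{proof}
In the chart at $z$ put
\[
h_t(x)=\frac{h(tx)}{t}=\int_0^1Dh(stx)\,x\,ds,\qquad t\in[0,1].
\]
The integral shows that this is a smooth family of embeddings of a small disk, with $h_0=Dh(z)$ and $h_1=h$. By homogeneity each $h_t$ preserves $f_z$. In particular $Dh(z)\in L_z$.

Let $\Lambda_t$ be a smooth path in $L_z$ from $Dh(z)^{-1}$ to $I$. Then $k_t=\Lambda_th_t$ joins $\id$ to $h$ near $z$. Its generating vector field $\dot k_t\circ k_t^{-1}$ vanishes at $z$ and annihilates $f$. Multiply this field by a bump function equal to $1$ near $z$. The product still annihilates $f$, so its flow $\phi_t$ is an $f$-isotopy, and $\phi_t=k_t$ near $z$. The required isotopy is $\phi_t^{-1}\circ h$.
\end{proof}

The next lemma is our main tool.

\begin{lemma}\label{lm:cut}
Let $R$ be a union of saddle leaves in a region $U$, and let $U_i$ be the components of $U\setminus R$. Extension by the identity gives an injective homomorphism
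\[
\prod_i\Gamma(U_i)\longrightarrow\Gamma(U).
\]
Its image consists of those $h$ that have an invariant edge in every leaf of $R$.
\end{lemma}
\begin{proof}
Note that an $f$-isotopy starting at $\id$ preserves every vertex, every edge and every $U_i$.

\emph{Injectivity.} Let $h$ have compact support in $U\setminus R$, and let $h_t$ be a compactly supported $f$-isotopy of $U$ from $\id$ to $h$. We check the hypothesis of Lemma~\ref{lm:band}(3) for $U_i$. Near the ends of $U$ the isotopy is stationary. Any other end of $U_i$ runs along some edge $e$ of $R$. For $x_0\in e$, the loop $h_t(x_0)$ stays in a compact arc of $e$, which lies in a rectangular chart having $f$ as a coordinate. For $x$ near $x_0$, the loop $h_t(x)$ stays in one level segment of this chart, and so is contractible in its leaf.

\emph{The image.} Elements of the image preserve all edges of $R$. Conversely, let $h$ preserve an edge of a leaf $K\subset R$. Then $h$ fixes each endpoint $z$ of this edge, and $Dh(z)$ preserves a ray of $\{f_z=0\}$. Hence $Dh(z)\in L_z^0$, and $h$ preserves all edges at $z$. As $K$ is connected, the same holds at every vertex. By Lemma~\ref{lm:linear} we may assume that $h=\id$ near the vertices.

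What remains of each edge is a compact arc. Take a thin rectangle around it, with coordinates $s$ and $u=f-f(K)$. There $h$ has the form \eqref{eq:band}, with $\alpha=0$ near the two sides transverse to the edge. Use the functions $(1-t+t\beta(u))\alpha$, where $\beta=0$ near $u=0$ and $\beta=1$ near the other two sides. This makes $h$ the identity near $K$.
\end{proof}

Invariant edges will be detected as follows. Suppose that $h$ acts on a $2$-complex obtained by attaching disks to a saddle leaf, permuting the cells and preserving the orientation of each invariant cell. If $c_i$ is the number of invariant $i$-cells, the Hopf trace formula for the Lefschetz number reads
\begin{equation}\label{eq:hopf}
L(h)=c_0-c_1+c_2.
\end{equation}

\section{Functions on $2$-disks and cylinders}\label{s:disk}
In this section $U$ is a region diffeomorphic to an open disk or an open cylinder. For a disk, $G(U)=\Gamma(U)$ by Theorem~\ref{th:known}(1).

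\begin{proposition}\label{pr:disk}
$G(U)\in\PP$.
\end{proposition}

Choose an end of $U$ and call it \emph{outer}. Let $Q$ be the band containing it, and let $\tau$ generate $\Gamma(Q)$. There are three cases: $U=Q$; or $U=Q\cup\{z\}$ for a local extreme $z$; or the other end of $Q$ runs along a saddle leaf $K\subset U$. Every $h\in\Gamma(U)$ preserves $Q$. It has a unique lift $\tilde h$ to the universal cover of $Q$ that is the identity near the outer end.

\begin{lemma}\label{lm:extreme}
Let $U=Q\cup\{z\}$. Then $G(U)$ is trivial if $z$ is non-degenerate, and infinite cyclic otherwise.
\end{lemma}
\begin{proof}
Use polar coordinates $(\rho,\theta)$ in a chart where $L_z\subset\SO(2)$. By Lemmas~\ref{lm:linear} and~\ref{lm:band}(1), any $h\in\Gamma(U)$ with $Dh(z)\in L_z^0$ is a power of $\tau$.

If $z$ is non-degenerate, this applies to all $h$. Moreover $\tau^{\pm1}$ is joined to $\id$ by the $f$-isotopy $(\rho,\theta)\mapsto(\rho,\theta+2\pi t\beta(\rho))$, where $\beta$ is a bump function equal to $1$ near $0$.

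Otherwise $L_z$ has finite order $\ell$. As $\rho\to0$, the real function $\theta\circ\tilde h-\theta$ tends to a number $\eta(h)$, which modulo $2\pi$ is the angle of the rotation $Dh(z)$. This defines a homomorphism $\eta:\Gamma(U)\to\frac{2\pi}{\ell}\Z$ with $\eta(\tau)=\pm2\pi$. If $\eta(h)=0$, then $Dh(z)=I$, so $h$ is a power of $\tau$, and hence $h=1$.
\end{proof}

In the third case let $U_1,\dots,U_r$ be the components of $U\setminus K$ other than $Q$. Adding one point at each end turns $U$ into a sphere, which the connected graph $K$ divides into open $2$-cells. So the $U_i$ are disks, with one exception when $U$ is a cylinder: the component containing the second end of $U$, say $U_1$, is then a cylinder. The group $\Gamma(U)$ permutes the $U_i$.

\begin{lemma}\label{lm:wreath}
There is $m\geq1$ such that each orbit of this action has $1$ or $m$ elements, and
\[
G(U)\cong A\times(B\wrm{m}\Z).
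\]
Here $A$ is the product of the groups $G(U_i)$ over the invariant $U_i$, and $B$ is their product over representatives of the other orbits.
\end{lemma}
\begin{proof}
\textbf{Step 1.} \emph{A semidirect product.} Add to $Q$ the $\ell\geq1$ edges adjacent to it. The result is $S^1\times(0,1]$ with $\ell$ boundary points removed. The boundary of its universal cover is a sequence of consecutive intervals $J_j$, $j\in\Z$, and $\tilde h(J_j)=J_{j+\eta(h)}$ for a homomorphism $\eta:\Gamma(U)\to\Z$.

Put $H=\prod_i\Gamma(U_i)$. By Lemma~\ref{lm:cut}, $\langle\tau\rangle\times H$ is a subgroup of $\Gamma(U)$ that contains $\ker\eta$. Since $\eta(H)=0$ and $\eta(\tau)=\pm\ell$, we get $\ker\eta=H$. Thus $\Gamma(U)=H\rtimes\langle g\rangle$, with $\langle g\rangle\cong\Z$, for any $g$ such that $\eta(g)$ generates the image of $\eta$. The orbits of $\Gamma(U)$ are those of $g$, and conjugation by $g$ takes $\Gamma(U_i)$ onto $\Gamma(g(U_i))$.

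\textbf{Step 2.} \emph{The orbits.} Let $m\geq1$ be minimal such that $g^m$ has an invariant edge in $K$. By Lemma~\ref{lm:cut}, $g^m$ preserves every $U_i$. For $0<k<m$, formula \eqref{eq:hopf} on the sphere shows that $g^k$ has exactly two invariant cells. These must be the two invariant cells of $g$. So every orbit has length $1$ or $m$.

\textbf{Step 3.} \emph{The choice of $g$.} Pick one $U_i$ in each orbit, and let $k$ be the length of its orbit. The map $g^k$ preserves each end of $U_i$. By Lemma~\ref{lm:band}(2) there is an $f$-isotopy $\phi_t$ of $U_i$ from $g^k|_{U_i}$ to some $a_i\in\Gamma(U_i)$. For $h\in\Gamma(U_i)$ the isotopy $\phi_th\phi_t^{-1}$ is compactly supported. So $g^k$ acts on $\Gamma(U_i)$ as conjugation by $a_i$.

Replace $g$ by $g\prod a_i^{-1}$, with one factor for each orbit. Distinct factors of $H$ commute, so the new $g^k$ acts on $\Gamma(U_i)$ trivially. Identify $\Gamma(g^j(U_i))$ with $\Gamma(U_i)$ through conjugation by $g^j$, for $0\le j<k$. Then $g$ shifts these $k$ factors cyclically. This proves the formula with $\Gamma$ in place of $G$ everywhere, and settles the case of a disk.

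\textbf{Step 4.} \emph{The cylinder.} Let $\tau'\in\Gamma(U_1)$ be the Dehn twist near the second end of $U$. It generates $\Map(U)\cong\Z$. It is central in $\Gamma(U)$, because its support can be pushed off any compact set. Hence $G(U)\cong\Gamma(U)/\langle\tau'\rangle$, and likewise $G(U_1)\cong\Gamma(U_1)/\langle\tau'\rangle$. As $U_1$ is invariant, $\Gamma(U_1)$ is a direct factor in the formula of Step~3. It remains to divide that formula by $\langle\tau'\rangle$.
\end{proof}

\subsection{Proof of Proposition~\ref{pr:disk}}
Use induction on the number of critical points in $U$. The first two cases are covered by Lemmas~\ref{lm:band}(1) and~\ref{lm:extreme}. In the third, each $U_i$ has fewer critical points than $U$, and Lemma~\ref{lm:wreath} applies. \qed

\section{The orbit map}\label{s:orbit}

\begin{proposition}\label{pr:orbit}
$\pi_1\Orb(f)\cong G(\Int M)$.
\end{proposition}

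The proof needs a local section of the map $h\mapsto f\circ h$.

\begin{lemma}\label{lm:section}
For $g\in\Orb(f)$ close to $f$ there is $\sigma_g\in\Diff(M,\partial M)$, continuous in $g$, such that $g\circ\sigma_g=f$ and $\sigma_f=\id$.
\end{lemma}
\begin{proof}
We compose $g$ with three diffeomorphisms in turn. Each depends continuously on $g$ and is the identity for $g=f$. Choose disjoint closed round disks $W_z$ in the charts at the critical points. For $g$ near $f$, all critical points of $g$ lie inside these disks.

\textbf{Step 1.} \emph{Critical points.} The \emph{degree} of a critical point $y$ of $g$ is the order of vanishing of $g-g(y)$ at $y$. Let $n=\deg f_z$. On $W_z$ the $n$-th derivatives of $g$ are close to those of $f_z$, which are constants, not all zero. So $W_z$ contains no critical point of degree greater than $n$. If it contains a point $y$ of degree $n$, Taylor's formula gives
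\[
|\nabla g(y+x)-\nabla f_z(x)|\leq\varepsilon|x|^{n-1}\qquad(y+x\in W_z),
\]
where $\varepsilon\to0$ as $g\to f$. Since $|\nabla f_z(x)|\geq c|x|^{n-1}$ for some $c>0$, the point $y$ is then the only critical point in $W_z$.

The maps $g$ and $f$ have equally many critical points of each degree. By descending induction on the degree, every $W_z$ therefore contains exactly one critical point $y$ of $g$, and its degree is $\deg f_z$. By uniqueness and compactness, $y$ is continuous in $g$. Compose $g$ with $x\mapsto x+\beta(x)y$, where $\beta$ is a bump function in $W_z$ equal to $1$ near $z$. Now $y=z$. Also $g(z)=f(z)$, and $g=f$ on $\partial M$, because all maps in $\Orb(f)$ have the same finite set of critical and boundary values.

\textbf{Step 2.} \emph{Jets.} The partial derivatives of $f_z$ have no common zero in $\CC^2\setminus\{0\}$. By the Nullstellensatz, the ideal they generate contains all monomials of some degree $r\geq n$.

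In suitable coordinates the germ of $g-g(z)$ at $z$ is one of the finitely many polynomials $f_{z'}$ of degree $n$. So its leading form, which is close to $f_z$, lies in the $\GL(2,\R)$-orbit of $f_{z'}$. By the list of the groups $L_z$, all these orbits have the same dimension. By Theorem~\ref{th:known}(3), $f_z$ lies in the closure of none of them except its own. Hence, for $g$ near $f$, the form $f_{z'}$ is linearly equivalent to $f_z$.

Thus the $r$-jet of $g-g(z)$ lies in the orbit of $f_z$ under the algebraic group of $r$-jets of diffeomorphisms of $(\R^2,0)$. This orbit is embedded, so the map from the group onto it has a continuous local section at $f_z$. We obtain a polynomial map $q$, close to $\id$ and continuous in $g$, such that $g\circ q$ and $f$ have the same $r$-jet at $z$. Compose $g$ with $x\mapsto x+\beta(x)(q(x)-x)$.

\textbf{Step 3.} \emph{Moser's method.} The small real function $\delta=g-f$ now vanishes on $\partial M$ and has zero $r$-jet at each $z$. We claim that
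\[
\delta=df(w),\qquad d\delta=df\circ T
\]
for a vector field $w$ vanishing on $\partial M$ and an endomorphism $T$ of the tangent bundle, both linear and continuous in $\delta$. On $W_z$, Taylor's formula with integral remainder writes $\delta$ and its first derivatives as combinations of monomials of degree $r$ with smooth coefficients. So they are such combinations of the partial derivatives of $f$. Away from the critical points take $w=\delta v$ and $T=v\otimes d\delta$, where $df(v)=1$. A partition of unity proves the claim.

Put $f_t=f+t\delta$, so that $df_t=df\circ(I+tT)$. Since $T$ is small, the vector field $V_t=-(I+tT)^{-1}w$ is defined for $t\in[0,1]$, and $df_t(V_t)=-\delta$. Its flow $\phi_t$ fixes $\partial M$ and satisfies $\frac{d}{dt}(f_t\circ\phi_t)=0$. Hence $g\circ\phi_1=f$.
\end{proof}

\subsection{Proof of Proposition~\ref{pr:orbit}}
Lemma~\ref{lm:section} applies at every point of $\Orb(f)$. So the orbits of $\Diff(M,\partial M)$ in $\Orb(f)$ are open, hence closed, and $h\mapsto f\circ h$ is a locally trivial bundle over the one containing $f$. Its fibre is the group $S=\Stab(f)\cap\Diff(M,\partial M)$. As $\pi_1\Diff(M,\partial M)$ is trivial, the homotopy exact sequence gives
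\[
\pi_1\Orb(f)\cong\ker\bigl(\pi_0S\to\pi_0\Diff(M,\partial M)\bigr).
\]
It remains to see that $\Gamma(\Int M)\to\pi_0S$ is bijective. It is onto by the isotopy of Lemma~\ref{lm:band}(2), with $\alpha$ normalized to vanish on $\partial M$. It is injective by Lemma~\ref{lm:band}(3), since an isotopy fixed on $\partial M$ moves nearby points along small loops. \qed

\section{Proof of Theorem~\ref{th:main}}\label{s:proof}
By Proposition~\ref{pr:orbit} we must show that $G(\Int M)$ always lies in $\PP$, and that every group in $\PP$ arises in this way from a Morse map. If $M$ is a disk or a cylinder, the first claim is Proposition~\ref{pr:disk}. So let $\chi(M)<0$.

For each critical leaf $K$ let $N_K$ be the component of $f^{-1}[f(K)-\varepsilon,f(K)+\varepsilon]$ containing $K$, with one small $\varepsilon$ for all $K$. The boundary circles of these regular neighbourhoods form an $\Stab(f)$-invariant family. They divide $M$ into the disjoint surfaces $N_K$ and cylinders. Cut $M$ along the essential circles of this family only. No resulting \emph{piece} $Y$ is a disk, so either $Y$ is a cylinder or $\chi(Y)<0$.

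Suppose $\chi(Y)<0$. The inessential circles of the family that lie in $Y$ bound disks in $Y$, which are nested or disjoint. Removing the maximal disks leaves a connected surface of negative Euler characteristic with no circle of the family in its interior. This surface is $N_K$ for a saddle leaf $K$. We call the leaves obtained in this way \emph{rigid}.

\begin{lemma}\label{lm:negative}
Let $\chi(M)<0$ and let $R$ be the union of the rigid leaves. Then the components $U_i$ of $\Int M\setminus R$ are open disks and cylinders, and $G(\Int M)\cong\prod_iG(U_i)$. In particular $G(\Int M)\in\PP$.
\end{lemma}
\begin{proof}
The cylindrical pieces join into maximal cylinders $Z_1,\dots,Z_p$ with essential cores. No two of these cores are isotopic. Otherwise they would bound a cylinder containing a piece with $\chi<0$, contrary to the additivity of $\chi$. Each $U_i$ is either a disk or an open cylinder with the same core as one $Z_j$. By Theorem~\ref{th:known}(1,2),
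\begin{equation}\label{eq:inj}
\prod_i\Map(U_i)\to\Map(\Int M)\quad\text{is injective.}
\end{equation}

Let $h\in G(\Int M)$. It permutes the $Z_j$ and is isotopic to $\id$, so it preserves each $Z_j$. It cannot exchange the two boundary circles of $Z_j$, since that would reverse the core. Hence $h$ preserves each piece $Y$ with $\chi(Y)<0$, each circle of $\partial Y$, and the rigid leaf $K\subset Y$.

Consider $H_1(Y;\R)\to H_1(M;\R)$. The map $h$ acts trivially on its image. It also acts trivially on its kernel, which lies in the span of the boundary circles. So the trace of $h$ on $H_1(Y;\R)$ equals the dimension, and $L(h|_Y)=\chi(Y)<0$. Now $Y$ deformation retracts onto the $h$-invariant $2$-complex formed by $K$ and the disks $U_i\subset Y$. By \eqref{eq:hopf}, $h$ has an invariant edge in $K$.

By Lemma~\ref{lm:cut}, $G(\Int M)$ thus lies in the subgroup $\prod_i\Gamma(U_i)$ of $\Gamma(\Int M)$. By \eqref{eq:inj} it equals $\prod_iG(U_i)$, which belongs to $\PP$ by Proposition~\ref{pr:disk}.
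\end{proof}

For the converse, $M$ may again be a disk or a cylinder.

\begin{lemma}\label{lm:realize}
Every group in $\PP$ is isomorphic to $G(\Int M)$ for some $f\in\Morse(M,P)$.
\end{lemma}
\begin{proof}
We may take $P=\R$, since composing $f$ with an embedding $\R\to S^1$ does not change $G(\Int M)$. By a \emph{model} for a group $A$ we mean a function $\varphi\in\Morse(X,\R)$ on a disk or a cylinder $X$ that attains its maximum on a boundary circle and has $G(\Int X)\cong A$.

A model can be \emph{inserted} at a local minimum $y$ of a Morse function $\psi$. Remove a small disk around $y$ bounded by a leaf, and glue in $X$ along its top circle. On $X$ use the function $a\varphi+b$, where $a>0$ is arbitrary and $b$ makes the values agree. If the gluing uses collars in which the functions are coordinates, the result is a smooth Morse function. A disk region whose only critical point was $y$ becomes $\Int X$ with its outer band prolonged. The group $G$ of this new region is $A$, because reparametrizing $u$ in that band preserves the form \eqref{eq:band}.

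\textbf{Case $M=D^2$ or $S^1\times[0,1]$.} We show that every group in $\PP$ has a model on each of these surfaces. For $\{1\}$ take $x_1^2+x_2^2$ and the projection to $[0,1]$. Any other group in $\PP$ is a product of wreath products. So it has the form $A\times(B\wrm{m}\Z)$, where $A,B\in\PP$ are built with fewer operations. By induction $A$ and $B$ have models.

Consider the function
\[
\psi(\zeta)=|\zeta^{m+1}-\zeta|^2,\qquad\zeta\in\CC,
\]
which is invariant under rotation by $2\pi/m$. Its critical points are non-degenerate minima at $0$ and at the $m$-th roots of unity, and non-degenerate saddles at the roots of $(m+1)\zeta^m=1$. All the saddles lie on one level $K=\{\psi=c\}$, with $c<1$. Hence $\{\psi\leq1\}$ is a disk, in which the complement of $K$ consists of a boundary collar and one open disk around each minimum. In particular $K$ is connected.

At $0$ insert a model for $A$ defined on a copy of $M$. At the roots of unity insert copies of one disk model for $B$, compatibly with the rotation. We get a Morse function $f$ on a surface diffeomorphic to $M$. Take the constant $a$ at $0$ so large that $f$ has a smaller infimum on the central region than on the other $m$ regions below $K$. Then the central region is invariant under $\Gamma(\Int M)$.

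The rotation is still defined outside the central insert. Cut it off, as in Lemma~\ref{lm:band}(2), in the outer band and between $K$ and the central insert. This gives an element of $\Gamma(\Int M)$ that permutes the other $m$ regions cyclically. For $m>1$, Lemma~\ref{lm:wreath} yields $G(\Int M)\cong A\times(B\wrm{m}\Z)$. For $m=1$ it yields $A\times B\times\Z$, which is again the required group.

\textbf{Case $\chi(M)<0$.} Take a self-indexing Morse function $\psi$ on $M$ having $\partial M$, if non-empty, as its top level \cite[Theorem~4.8]{Mi}. All its saddles lie on one level $K$. The complement of $K$ consists of boundary collars and of disks with one extreme each, so $K$ is connected. Insert a disk model for the given group $A$ at a minimum of $\psi$. The piece containing $K$ is $M$ without a collar of $\partial M$, so $K$ is the only rigid leaf. One component of $\Int M\setminus K$ has group $A$, and the others have trivial groups by Lemmas~\ref{lm:band}(1) and~\ref{lm:extreme}. Lemma~\ref{lm:negative} gives $G(\Int M)\cong A$.

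This proves the lemma, and with it Theorem~\ref{th:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCR} J.~Bochnak, M.~Coste, M.-F.~Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem{EE} C.~J.~Earle, J.~Eells, \emph{A fibre bundle description of Teichm\"uller theory}, J. Differential Geom. \textbf{3} (1969), 19--43.

\bibitem{ES} C.~J.~Earle, A.~Schatz, \emph{Teichm\"uller theory for surfaces with boundary}, J. Differential Geom. \textbf{4} (1970), 169--185.

\bibitem{Ep} D.~B.~A.~Epstein, \emph{Curves on $2$-manifolds and isotopies}, Acta Math. \textbf{115} (1966), 83--107.

\bibitem{Gr} A.~Gramain, \emph{Le type d'homotopie du groupe des diff\'eomorphismes d'une surface compacte}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{6} (1973), 53--66.

\bibitem{JS} W.~Jaco, P.~Shalen, \emph{Surface homeomorphisms and periodicity}, Topology \textbf{16} (1977), 347--367.

\bibitem{KM} O.~Khokhliuk, S.~Maksymenko, \emph{Homotopy types of diffeomorphism groups of polar Morse--Bott foliations on lens spaces, 1}, arXiv:2210.11043.

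\bibitem{Ku} E.~A.~Kudryavtseva, \emph{On the homotopy type of spaces of Morse functions on surfaces}, Sb. Math. \textbf{204} (2013), 75--113.

\bibitem{LB} J.~Leygonie, D.~Beers, \emph{Fiber of persistent homology on Morse functions}, arXiv:2108.07512.

\bibitem{M03} S.~Maksymenko, \emph{Smooth shifts along trajectories of flows}, Topology Appl. \textbf{130} (2003), 183--204.

\bibitem{M06} S.~Maksymenko, \emph{Homotopy types of stabilizers and orbits of Morse functions on surfaces}, Ann. Global Anal. Geom. \textbf{29} (2006), 241--285.

\bibitem{M08} S.~Maksymenko, \emph{Functions with isolated singularities on surfaces}, arXiv:0806.4704.

\bibitem{M09} S.~Maksymenko, \emph{Connected components of partition preserving diffeomorphisms}, Methods Funct. Anal. Topology \textbf{15} (2009); arXiv:0806.0159.

\bibitem{M10} S.~Maksymenko, \emph{Functions on surfaces and incompressible subsurfaces}, Methods Funct. Anal. Topology \textbf{16} (2010); arXiv:1001.1346.

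\bibitem{M12} S.~Maksymenko, \emph{Functions with isolated singularities on surfaces, II}, arXiv:1205.4196.

\bibitem{M14} S.~Maksymenko, \emph{Structure of the fundamental groups of orbits of smooth functions on surfaces}, arXiv:1408.2612.

\bibitem{M20} S.~Maksymenko, \emph{Deformations of functions on surfaces by isotopic to the identity diffeomorphisms}, Topology Appl. \textbf{282} (2020), 107312; arXiv:1311.3347.

\bibitem{M21} S.~Maksymenko, \emph{Deformations of functions on surfaces}, arXiv:2105.13416.

\bibitem{Ma} J.~Mather, \emph{Stability of $C^\infty$ mappings, III: Finitely determined map-germs}, Publ. Math. IH\'ES \textbf{35} (1968), 127--156.

\bibitem{Mi} J.~Milnor, \emph{Lectures on the $h$-cobordism theorem}, Princeton University Press, 1965.

\bibitem{Mo} J.~Moser, \emph{On the volume elements on a manifold}, Trans. Amer. Math. Soc. \textbf{120} (1965), 286--294.

\bibitem{PR} L.~Paris, D.~Rolfsen, \emph{Geometric subgroups of mapping class groups}, J. Reine Angew. Math. \textbf{521} (2000), 47--83.

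\bibitem{Se} F.~Sergeraert, \emph{Un th\'eor\`eme de fonctions implicites sur certains espaces de Fr\'echet et quelques applications}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{5} (1972), 599--660.

\bibitem{Sm} S.~Smale, \emph{Diffeomorphisms of the $2$-sphere}, Proc. Amer. Math. Soc. \textbf{10} (1959), 621--626.

\end{thebibliography}

\end{document}
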